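\documentclass[12pt,centertags,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\grp}{\mathrm{group}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Endomorphisms of varieties of Ueno type]
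{A short proof of Oguiso's theorem on endomorphisms of varieties of Ueno type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso proved that every separable surjective self-morphism of a variety of
Ueno type is an automorphism, and that it comes from the covering abelian
variety. We give a short proof of this theorem from the rigidity lemma and
Weil's extension theorem. We also correct the resulting description of the
automorphism group in two cases where the elliptic curve has extra
endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

We work over an algebraically closed field $K$ whose characteristic is
neither $2$ nor $3$. Varieties are irreducible and points are closed points.
The aim of this note is a new proof of Theorem \ref{mainthm}.

\subsection{Varieties of Ueno type and Oguiso's theorem}\label{subsect11}
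\hfill

We follow the terminology of \cite[Definition 1.1]{Og24}.

\begin{definition}\label{def1}
Fix $\lambda \in K \setminus \{0,1\}$ and a primitive cube root of unity
$\omega \in K$. For $k \in \{2,3,4,6\}$, consider the following elliptic
curve $E_k$, with origin at infinity, and its automorphism $\sigma_k$ of
order $k$:
\begin{align*}
E_2 &: y^2 = x(x-1)(x-\lambda), & \sigma_2(x,y) &= (x,-y),\\
E_3 &: y^2 = x^3-1, & \sigma_3(x,y) &= (\omega x, y),\\
E_4 &: y^2 = x(x^2-1), & \sigma_4(x,y) &= (-x,\sqrt{-1}\,y),\\
E_6 &: y^2 = x^3-1, & \sigma_6(x,y) &= (\omega x,-y).
\end{align*}
Put $A := E_k^{\times n}$ and $\sigma := \sigma_k^{\times n}$ with $n \ge 3$,
and form
$$A \xrightarrow{\ \pi\ } \overline{X} := A/\langle \sigma \rangle
\xleftarrow{\ \nu\ } X_k^n.$$
Here $\pi$ is the quotient map. The singular points of $\overline{X}$ are the
images of the finitely many points with non-trivial stabilizer, and $\nu$
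blows up their maximal ideals. The smooth projective variety $X_k^n$ is a
\emph{variety of Ueno type}.
\end{definition}

\begin{remark}\label{rem1}
These varieties go back to Ueno \cite[Section 16]{Ue75}. Over $\C$, they
include the Calabi--Yau threefold $X_3^3$ and the rational threefold $X_6^3$,
on which Oguiso and Truong \cite{OT15} found primitive automorphisms of
positive entropy. In \cite{Og24}, the theorem below reduces the
Kawaguchi--Silverman Conjecture for $X_k^n$ to the known case of abelian
varieties.
\end{remark}

Write $\End(X_k^n)$ for the monoid of separable surjective morphisms
$X_k^n \to X_k^n$. Let $R_k$ be the ring of group endomorphisms of $E_k$, so
that the group automorphisms of $A$ form the group
$\Aut_{\grp}(A) = \GL(n,R_k)$. Let $\Aut_{\grp}(A,\sigma)$ be the centralizer
of $\sigma$ in this group. In every characteristic, $\Z[\zeta_k]$ stands for
the ring of integers of the $k$th cyclotomic field.

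\begin{theorem}[{cf.\ \cite[Theorem 1.4]{Og24}}]\label{mainthm}
For all $n \ge 3$ and $k \in \{2,3,4,6\}$,
\begin{equation}\label{eq11}
\End(X_k^n) = \Aut(X_k^n) = A^{\langle \sigma \rangle} \rtimes
\bigl(\Aut_{\grp}(A,\sigma)/\langle \sigma \rangle\bigr).
\end{equation}
One has $\Aut_{\grp}(A,\sigma) = \Aut_{\grp}(A)$ unless $k \ne 2$ and $E_k$
is supersingular. In all cases,
\begin{align*}
\Aut(X_2^n) &\simeq (\Z/2)^{\oplus 2n} \rtimes
   \bigl(\GL(n,R_2)/\{\pm 1\}\bigr),\\
\Aut(X_3^n) &\simeq (\Z/3)^{\oplus n} \rtimes
   \bigl(\GL(n,\Z[\zeta_3])/\langle \zeta_3 \rangle\bigr),\\
\Aut(X_4^n) &\simeq (\Z/2)^{\oplus n} \rtimes \PGL(n,\Z[\zeta_4]),\\
\Aut(X_6^n) &\simeq \PGL(n,\Z[\zeta_6]).
\end{align*}
\end{theorem}

\begin{remark}\label{rem2}
This is the statement in the arXiv version of \cite{Og24}, apart from two
amendments. Section \ref{sect3} shows that both are necessary.
\begin{enumerate}
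\item For $k=2$, the ring written there in place of $R_2$ is $\Z[\zeta_3]$ if
$E_2 \simeq E_3$, $\Z[\zeta_4]$ if $E_2 \simeq E_4$, and $\Z$ otherwise. The
ring $R_2$ can be larger.
\item The right side of \eqref{eq11} is written there with $\Aut_{\grp}(A)$.
If $k \ne 2$ and $E_k$ is supersingular, the centralizer must be used
instead. The last three formulas are unaffected.
\end{enumerate}
\end{remark}

\subsection{The method and earlier arguments}\label{subsect12}
\hfill

The only earlier proof that we know is Oguiso's \cite[Section 2]{Og24}, which
takes seven lemmas. He shows that an endomorphism $f$ is finite, using the
N\'eron--Severi group, and determines the images of all non-constant
morphisms $\P^{n-1} \to X_k^n$. He deduces that $f$ descends to
$\overline{X}$ and that the singular locus is totally invariant. He then lifts
$f$ to $A$ by the theory of the Albanese closure in codimension one
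(\cite[Lemma 2.12]{NZ10}, \cite[Lemma 8.1]{CMZ20}). For automorphisms of the
complex threefolds, the invariance of the exceptional divisor also follows
from the cubic form on $H^2$; see the last remark of \cite{BCT16}, attributed
there to Oguiso.

We replace all of these steps by two short lemmas on the morphism
$f \circ \pi$, which is defined on $A$ minus a finite set. First, this
morphism avoids the exceptional divisor, since otherwise
$\nu \circ f \circ \pi$ would contract a complete curve and hence its general
translate (Lemma \ref{lem21}). Second, the $k$ branches of
$\pi^{-1} \circ f \circ \pi$ have constant and pairwise distinct derivatives,
so each branch is single-valued (Lemma \ref{lem22}). Both lemmas adapt
classical devices: translating a contracted curve in an abelian variety, and
differentiating a map of complex tori to see that it is affine. The plan of
lifting $f$ to $A$, and the count of points showing that the lift has degree
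one, are Oguiso's \cite[Lemma 2.9]{Og24}.

\section{Proof of Theorem \ref{mainthm}}\label{sect2}

We use three textbook facts. The third serves only to write the answer in
terms of matrices.

\begin{enumerate}
\item[(F1)] (Rigidity lemma, \cite[Section 4]{Mm70}.) Let $C$, $W$, $Y$ be
varieties with $C$ complete. If a morphism $C \times W \to Y$ is constant on
$C \times \{w\}$ for one $w \in W$, then the same holds for every $w \in W$.
\item[(F2)] (Weil, see \cite[Theorem 3.1 and Corollary 2.2]{Mi86}.) A morphism
from a non-empty open subset of an abelian variety to an abelian variety is
the restriction of a map $a \mapsto h(a) + c$ with $h$ a homomorphism.
\item[(F3)] (\cite[Corollary III.9.4 and Section V.3]{Si09}.) The endomorphism
ring of an elliptic curve is an order in $\Q$, in an imaginary quadratic
field, or in a definite quaternion algebra over $\Q$. The last case is the
supersingular one.
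\end{enumerate}

Put $X := X_k^n$ and $G := \langle \sigma \rangle$. We identify every tangent
space of $A$ with $V := T_0A$ by translation. By Definition \ref{def1},
$\sigma_k$ multiplies $dx/y$ by a primitive $k$th root of unity
$\zeta \in K$. Thus $d\sigma = \zeta \cdot \id_V$ at every point of $A$.

Let $N \subset A$ be the finite set of points with non-trivial stabilizer in
$G$. It contains $0$. Set
$$A^0 := A \setminus N, \qquad \sE := \nu^{-1}(\Sing \overline{X}), \qquad
U := X \setminus \sE.$$
Since $\nu$ is a blow up, $\sE$ is the support of an effective Cartier
divisor. We identify $U$ with $A^0/G$ by $\nu$. Then $\pi : A^0 \to U$ is
finite and \'etale, and its fibers are the $G$-orbits.

\begin{lemma}\label{lem21}
Every dominant morphism $\varphi : A^0 \to X$ has its image in $U$.
\end{lemma}

\begin{proof}
Suppose that $D := \varphi^{-1}(\sE)$ is not empty. It is locally the zero set
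of one function, so $\dim D \ge n-1$. Choose a hyperplane section $H$ of $A$
missing $N$. As $D \cup N$ is closed in $A$, the set
$D \cap H = (D \cup N) \cap H$ is projective, of dimension at least
$n-2 \ge 1$. Hence $D$ contains a complete curve $C$. The morphism
$\psi := \nu \circ \varphi$ maps $C$ into the finite set
$\Sing \overline{X}$, so it is constant on $C$.

The set $W := \{a \in A \mid C + a \subset A^0\}$ contains $0$. It is open,
since its complement is the union of the curves $u - C$ with $u \in N$. By
(F1), applied to
$$C \times W \to \overline{X}, \qquad (c,a) \mapsto \psi(c+a),$$
$\psi$ is constant on $C+a$ for every $a \in W$. For any $c \in C$, these
curves cover the dense open set $c + W$. But $\psi$ is a dominant morphism
between varieties of the same dimension, so it is generically finite. This is
a contradiction.
\end{proof}

\begin{lemma}\label{lem22}
Let $\varphi : A^0 \to U$ be a morphism such that
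$\varphi \circ \sigma = \varphi$ and $d\varphi$ is not identically zero. Then
$\varphi = \pi \circ F$ for a morphism $F : A^0 \to A^0$ commuting with
$\sigma$.
\end{lemma}

\begin{proof}
Consider the fiber product
$\Gamma := \{(a,b) \in A^0 \times A^0 \mid \varphi(a) = \pi(b)\}$. Its first
projection $q : \Gamma \to A^0$ is a base change of $\pi$, hence finite and
\'etale. As $\pi$ is \'etale, we have a morphism
$$M : \Gamma \to \Hom_K(V,V), \qquad
M(a,b) := (d\pi_b)^{-1} \circ d\varphi_a.$$
Differentiating $\varphi \circ \sigma = \varphi$ and
$\pi \circ \sigma = \pi$ gives $d\varphi_{\sigma a} = \zeta^{-1}d\varphi_a$
and $d\pi_{\sigma b} = \zeta^{-1}d\pi_b$. Therefore
\begin{equation}\label{eq21}
M(\sigma^i a, \sigma^j b) = \zeta^{j-i} M(a,b)
\qquad \text{for all } (a,b) \in \Gamma \text{ and } i,j \in \Z.
\end{equation}

Each matrix entry of $M$ is a regular function on $\Gamma$. It is a root of
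its characteristic polynomial on the vector bundle $q_*\sO_\Gamma$, whose
coefficients are regular functions on $A^0$. These are constants, because $A$
is smooth and projective and $N$ has codimension at least $2$. So $M$ takes
only finitely many values. By assumption, one of them, say $M_0$, is not
zero.

Now $\Gamma_0 := M^{-1}(M_0)$ is a non-empty open and closed subset of
$\Gamma$, so it is a finite \'etale cover of the connected variety $A^0$. By
\eqref{eq21} with $i=0$, it meets each fiber of $q$ at most once. Thus
$\Gamma_0 \to A^0$ is an isomorphism, that is, $\Gamma_0$ is the graph of a
morphism $F : A^0 \to A^0$ with $\pi \circ F = \varphi$. By \eqref{eq21} with
$i=j=1$, this graph is stable under $\sigma \times \sigma$. Hence
$F \circ \sigma = \sigma \circ F$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{mainthm}]
Let $Z$ be the group of automorphisms of the variety $A$ that commute with
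$\sigma$. It acts on $\overline{X}$ and preserves $\Sing \overline{X}$, so it
acts on $X$. The kernel of this action is the Galois group $G$ of
$K(A)/K(X)$. Thus
$$Z/G \subset \Aut(X) \subset \End(X).$$

Let $f \in \End(X)$ and put $\varphi := f \circ \pi : A^0 \to X$. This
morphism is dominant, and $d\varphi$ is invertible at a general point since
$f$ is separable. By Lemmas \ref{lem21} and \ref{lem22}, there is a morphism
$F : A^0 \to A^0$ commuting with $\sigma$ such that
$\pi \circ F = f \circ \pi$. By (F2), it extends to $A$ as $F(a) = h(a)+c$.
The homomorphism $h$ has invertible differential, so it is a separable
isogeny, and every fiber of $F : A \to A$ has exactly $\deg h$ points. From
$F(A^0) \subset A^0$ we get $F^{-1}(N) \subset N$, whence
$$|N| \cdot \deg h = |F^{-1}(N)| \le |N|.$$
As $N \ne \emptyset$, we have $\deg h = 1$, and so $F \in Z$. The automorphism
of $X$ induced by $F$ agrees with $f$ on $U$, hence everywhere. Therefore
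$$\End(X) = \Aut(X) = Z/G.$$

It remains to write out $Z/G$. A map $a \mapsto h(a)+c$ commutes with $\sigma$
if and only if $\sigma(c) = c$ and $h \circ \sigma = \sigma \circ h$. By (F2),
$Z = A^G \rtimes \Aut_{\grp}(A,\sigma)$, which gives \eqref{eq11}. From the
equations in Definition \ref{def1}, the group of fixed points of $\sigma_k$ is
$(\Z/2)^{\oplus 2}$, $\Z/3$, $\Z/2$, $0$ for $k = 2,3,4,6$ respectively, and
$A^G$ is its $n$th power.

Finally, $\Aut_{\grp}(A,\sigma) = \GL(n,S)$, where $S$ is the centralizer of
$\sigma_k$ in $R_k$. We have $S = R_k$ if $k=2$, as $\sigma_2 = -1$, and also
if $E_k$ is not supersingular, by (F3). Let $k \in \{3,4,6\}$. By (F3), the
quadratic field $\Q(\sigma_k)$ is its own centralizer in $R_k \otimes \Q$. So
$S$ is an order in this field containing the maximal order $\Z[\sigma_k]$,
and thus $S = \Z[\sigma_k] \simeq \Z[\zeta_k]$. For $k = 4,6$, the units of
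$S$ are the powers of $\sigma_k$, so that $\GL(n,S)/G = \PGL(n,S)$. The four
formulas follow.
\end{proof}

\begin{remark}\label{rem21}
\begin{enumerate}
\item The bound $n \ge 3$, rather than $n \ge 2$, is needed only to find the
curve $C$ in Lemma \ref{lem21}.
\item The proof uses only the restriction of $f$ to $U$. So every separable
dominant rational self-map of $X$ that is defined on $U$ is an automorphism.
\item The product structure of $A$ plays no role in the proof of
\eqref{eq11}. In particular, \eqref{eq11} holds for $\sigma = -1$ on any
abelian variety of dimension at least $3$.
\end{enumerate}
\end{remark}

\section{Examples for Remark \ref{rem2}}\label{sect3}

The examples below justify the two amendments. They are not part of the proof
of Theorem \ref{mainthm}.

\begin{example}\label{ex31}
Let $K = \C$, $\xi := \exp(2\pi\sqrt{-1}/7)$ and
$\alpha := \xi+\xi^2+\xi^4 = (-1+\sqrt{-7})/2$. Choose $\lambda$ with
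$E_2 \simeq \C/\Z[\alpha]$. Then $R_2 = \Z[\alpha]$, so $E_2$ is isomorphic to
neither $E_3$ nor $E_4$. The companion matrix of
$$(t-\xi)(t-\xi^2)(t-\xi^4) = t^3 - \alpha t^2 - (1+\alpha)t - 1$$
has order $7$ in $\GL(3,R_2)$, and it induces an automorphism of $X_2^3$ of
order $7$. On the other hand, $\GL(3,\Z)/\{\pm 1\} \simeq \SL(3,\Z)$ has no
element of order $7$, since $[\Q(\xi):\Q] = 6 > 3$. Hence $\Aut(X_2^3)$ is not
isomorphic to $(\Z/2)^{\oplus 6} \rtimes (\GL(3,\Z)/\{\pm 1\})$.
\end{example}

\begin{example}\label{ex32}
Let $k \in \{3,4,6\}$ and let $E_k$ be supersingular, as happens in
characteristic $11$. By (F3), some $\beta \in R_k$ does not commute with
$\sigma_k$. Define $h \in \Aut_{\grp}(A)$ by
$$h(a_1,\ldots,a_n) := (a_1+\beta(a_2), a_2, \ldots, a_n).$$
Then $h \circ \sigma \circ h^{-1}$ differs from $\sigma$ but has the same
differential $\zeta \cdot \id_V$, so it is not a power of $\sigma$. Thus
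$\langle \sigma \rangle$ is not normal in $\Aut_{\grp}(A)$, and the quotient
group $\Aut_{\grp}(A)/\langle \sigma \rangle$ is not defined.
\end{example}

\end{document}
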